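# A pigeonhole proof of strict monotonicity in Levine's hat game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Levine's hat game, each of $n$ players must point to a black hat in her own random stack while seeing only the other stacks. We give a half-page, self-contained proof that the optimal success probability is strictly decreasing in $n$. The idea is to generate each hat by comparing two independent coin flips. The theorem then follows from a classical pigeonhole lemma and one union bound. The same proof works for every biased coin.

## 1. Introduction

Write $[N]=\{1,\dots,N\}$. A *stack* is a string in $\{0,1\}^h$, where 1 is a black hat and 0 is a white hat. A *deal* $x=(x_1,\dots,x_n)$ gives a stack to each of $n$ players. A *strategy* tells each player $i$ which level in $[h]$ to point to, as a function of the stacks $x_j$ with $j\ne i$. The players *win* if each points to a black hat in her own stack.

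Let $V_n$ be the supremum, over all heights $h$ and all strategies, of the probability of winning on a uniformly random deal. Since extra hats can be ignored, this is also the limit of the optimal probability as $h\to\infty$.

**Theorem 1.** $V_n<V_{n-1}$ for every $n\ge 2$.

### Previous proofs

Theorem 1 was proved independently by Buhler, Freiling, Graham, Kariv, Roche, Tiefenbruck, Van Alten and Yeroshkin [1, Theorem 11] and by Friedgut, Kalai and Kindler [2]. The second proof was published with Alon in [3]. These are the only proofs I know of, and the later paper [4] refers to them for the result.

The difficulty is to find a gap that does not depend on $h$. Both proofs do this by splitting a player's levels at random into $2k$ classes and forming the $\binom{2k}{k}$ stacks that are black on exactly $k$ classes. The value of $k$ grows recursively from one player to the next.

- In [1], these families are given to the players as hints. The game with hints is reduced to a finite matrix game, in which one player is treated separately, and is analysed through a chain of conditional probabilities.
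- In [2, 3], the families are used to build *blockers*, which are sets of deals that meet every winning set. One packs many disjoint blockers and applies a formula for $V_n$ in terms of random subsets of the $(n-1)$-player deals.

### What is new

We declare a hat black when two independent coin flips agree. A player is then correct exactly when two strings agree at her chosen level. The pigeonhole principle forces such agreements for all players at once.

This removes the balanced families, hints, matrix games and blocker packings. Every player receives the same number of independent random strings, and the gap comes from a single union bound.

Two ingredients are not new. The opening inequality (1) is the reduction used in [1]. Lemma 2 is Shelah's cube lemma [5] (see also [6]), whose short proof is included in full. Its induction handles one coordinate at a time, as the earlier recursions do, but involves neither hats nor probability. The contribution is the observation that Theorem 1 follows directly from this lemma.

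Section 2 is the entire proof. Section 3 is optional. It extends the theorem to biased coins, whereas [1, 2, 3] state it for fair coins, and it improves the general explicit gap of [1].

## 2. The proof

A *pair* is a two-element set. For a list $e=(e_1,\dots,e_n)$, let $e_{-i}$ be the list with $e_i$ omitted.

**Lemma 2 (Shelah).** For all $n,r\ge1$ there is an integer $N=N(n,r)>r$ with the following property. Suppose that for each $i\in[n]$ and each list $e_{-i}$ of $n-1$ pairs in $[N]$, we are given a labelling $\chi_i[e_{-i}]$ of the points of $[N]$ with $r$ labels. Then there are pairs $e_1,\dots,e_n$ in $[N]$ such that $\chi_i[e_{-i}]$ is constant on $e_i$ for every $i$.

*Proof.* For $n=1$, take $N=r+1$. For $n>1$, put $m=\binom{r+1}{2}$ and $N=N(n-1,r^m)$. We will choose $e_n$ among the $m$ pairs in $[r+1]$.

For $i<n$, relabel each point by the list of the $m$ labels that $\chi_i$ gives it as $e_n$ runs through these pairs. The new labelling has $r^m$ labels and depends on neither $e_i$ nor $e_n$. Induction therefore gives $e_1,\dots,e_{n-1}$ that satisfy the first $n-1$ requirements for every pair $e_n\subseteq[r+1]$. Now $\chi_n[e_{-n}]$ is determined, and it gives two points of $[r+1]$ the same label. Let these form $e_n$. ∎

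*Proof of Theorem 1.* Fix $h$ and an $n$-player strategy. Let $E$ be the set of deals on which players $1,\dots,n-1$ point to black hats and player $n$ points to a white hat. Once $x_n$ is fixed, the first $n-1$ players are playing the $(n-1)$-player game. Hence

$$
\mathbb P(\text{win})+\mathbb P(E)\le V_{n-1}. \tag{1}
$$

Let $N=N(n,2)$. Draw independent uniform strings $z_{i,a}\in\{0,1\}^h$ for $i\in[n]$ and $a\in[N]$. Each list $e=(e_1,\dots,e_n)$ of pairs in $[N]$ defines a deal $x^e$ as follows.

> Let $e_i=\{a,b\}$. If $i<n$, player $i$ wears black exactly at the levels where $z_{i,a}$ and $z_{i,b}$ agree. If $i=n$, she wears white exactly at those levels.

For each fixed $e$, the deal $x^e$ is uniformly distributed.

Now fix any outcome of the strings $z_{i,a}$. The level $\ell_i$ to which player $i$ points in $x^e$ depends only on $e_{-i}$. So we may apply Lemma 2 to the labellings $a\mapsto z_{i,a}(\ell_i)$. We get a list $e$ for which every player points to a level where her two strings agree. In other words, $x^e\in E$.

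Thus at least one of the events $\{x^e\in E\}$ always occurs, and

$$
1\le\sum_e\mathbb P(x^e\in E)=\binom N2^{n}\,\mathbb P(E).
$$

Since $N$ depends on neither $h$ nor the strategy, (1) gives

$$
V_n\le V_{n-1}-\binom N2^{-n}<V_{n-1}. \qquad ∎
$$

## 3. Complements

### 3.1. Biased coins

Let $V_n(p)$ be the value of the game when the hats are independently black with probability $p$.

**Theorem 3.** $V_n(p)<V_{n-1}(p)$ for every $n\ge2$ and every $p\in(0,1)$.

*Proof.* Replace the coins by dice. Choose an integer $r\ge2$ with $1/r\le\min(p,1-p)$. As a distribution on $[r]$ moves continuously from the uniform distribution to a point mass, the probability that two independent samples agree moves continuously from $1/r$ to $1$. So there are distributions $\mu$ and $\nu$ on $[r]$ with agreement probabilities $p$ and $1-p$, respectively.

Draw all entries of the strings $z_{i,a}\in[r]^h$ independently, from $\mu$ when $i<n$ and from $\nu$ when $i=n$. In each deal $x^e$, the hats are then independently black with probability $p$. The rest of the proof of Theorem 1 applies unchanged, with $N=N(n,r)$. ∎

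### 3.2. The size of the gap

Return to the fair coin. The general bound in [1, Theorems 10 and 11] is

$$
V_{n-1}-V_n\ge \frac{2^{-K_n}}{K_n},
\qquad K_1=1,\quad K_{j+1}=K_j\binom{2K_j}{K_j}.
$$

The gap in [3] is no larger. For $n=2,3$, better bounds are obtained in [1] by computer search.

Section 2 makes no attempt to optimize the gap. Using sums of many strings modulo 2, in place of comparisons of two, recovers the bound above and improves it for $n\ge4$. The argument below uses the nonconstant affine functions that appear in [1, Section 3] in bounds for $V_2$. It also borrows from hat guessing on graphs [7] the device of removing a player by allowing the others more guesses.

**Proposition 4.** Put $k_1=1$ and $k_{j+1}=k_j(2^{k_j+1}-2)$. Under any $n$-player strategy, the players point to any prescribed list of $n$ colours with probability at least $2^{-k_n}/k_n$. In particular, (1) gives $V_{n-1}-V_n\ge 2^{-k_n}/k_n$ for $n\ge2$.

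*Proof.* Rename the colours on each head so that the prescribed colour is $0\in\mathbb F_2$. Allow each player to name a nonempty set of at most $k$ levels. Let $c(n,k)$ be the infimum, over all heights and strategies, of the probability that every named hat is 0. Clearly $c(1,k)=2^{-k}$. We claim that for $n\ge2$,

$$
c(n,k)\ge \frac{c(n-1,km)}{m},\qquad\text{where } m=2^{k+1}-2. \tag{2}
$$

Draw $k$ independent uniform strings in $\mathbb F_2^h$. Let $y_1,\dots,y_m$ list their nonempty subset sums and the complements of these sums. Each $y_j$ is uniform.

On any nonempty set of at most $k$ levels, some $y_j$ vanishes. Indeed, the $k$ strings together with the all-ones string are linearly dependent on those levels, and the dependence cannot involve the all-ones string alone.

Independently draw uniform stacks $x_1,\dots,x_{n-1}$. Let each player $i<n$ name every level that she would name if player $n$ wore one of the $y_j$. Conditional on the $y_j$, this is an $(n-1)$-player strategy with at most $km$ levels per player. So all these hats are 0 with probability at least $c(n-1,km)$.

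When this happens, choose $y_j$ vanishing on the levels that player $n$ names on seeing $x_1,\dots,x_{n-1}$. On the deal $(x_1,\dots,x_{n-1},y_j)$, every named hat is then 0. For each fixed $j$ this deal is uniform, so a union bound over $j$ proves (2).

Iterating (2) gives $c(n,1)\ge c(1,k_n)/k_n=2^{-k_n}/k_n$. ∎

To compare the two bounds, note that

$$
\binom{2k}{k}=\sum_{j=0}^k\binom kj^2\ \ge\ 2+2(2^k-2)=2^{k+1}-2,
$$

with equality exactly when $k=1$ or $k=2$. Hence $k_n=K_n$ for $n\le3$ and $k_n<K_n$ for $n\ge4$. For example, $k_4=98\,280$ while $K_4=32\,449\,872$.

All these general gaps shrink at a tower-type rate, so they do not settle Levine's conjecture that $V_n\to0$.
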